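\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}

\title{Extremes of locally stationary Gaussian and chi fields on manifolds without product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a Gaussian field on a compact submanifold of $\R^n$ whose local regularity differs between blocks of coordinates. Qiao found the tail of its supremum, and a Gumbel limit after rescaling, when the manifold is a product of manifolds of positive reach, one in each block. We remove the product assumption and determine the smoothness that must replace it. For the Gumbel limit this is $C^{r_2,1}$, where $r_2\ge1$ is the dimension of the regular fibres of the projection onto the rescaled coordinates. For the tail it is an explicit H\"older class determined by the tangent spaces. Both formulas hold at their thresholds and can fail in every weaker H\"older class. On products and sphere bundles, $C^1$ suffices for the Gumbel limit.
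\end{abstract}

\section{Introduction}

This paper concerns two questions about Gaussian fields indexed by compact $r$-dimensional submanifolds of $\R^n$.

(i) For a fixed field $X$ on $\M$, find the exact asymptotics of
\begin{equation}
\PP\Big(\sup_{t\in\M}X(t)>u\Big),\qquad u\to\infty.
\end{equation}

(ii) For fields $Z_h$ on $\M_h$ in which some coordinates are rescaled by $1/h$, find $a_h$ and $\beta_h$ such that
\begin{equation}\label{gumbel}
\lim_{h\to0}\PP\Big(a_h\Big(\sup_{t\in\M_h}Z_h(t)-\beta_h\Big)\le z\Big)=e^{-e^{-z}},\qquad z\in\R.
\end{equation}

The fields are locally stationary: $\R^n$ is split into blocks, and the correlation has local exponent $\alpha_i$ in the $i$th block. Qiao \cite{Qiao} answered both questions for products of manifolds of positive reach, with one factor in each block. When there are several blocks, this excludes even the unit sphere of $\R^n$. On a general manifold the tangent space turns relative to the blocks, and at some points a rough direction is lost. Such degenerate points contribute nothing to the natural candidate for the limiting constant. We show that whether they can be ignored depends on the smoothness of the manifold, and we find the thresholds.

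The study of (i) on smooth manifolds goes back to Mikhaleva and Piterbarg \cite{MP}; see also \cite{PS,Cheng}. The closest results known to us are \cite[Theorem 2.1]{Qiao} and Piterbarg \cite[Theorem 1]{Pit21}. In both, one vector of local scales serves at every point, so there are no degenerate points. Theorem \ref{tail} allows degenerate points and places no structural condition on the matrices describing the local covariance. It holds in a H\"older class $\CC^{\kappa_*}$ with an explicit exponent. Below this exponent even the power of $u$ can change (Theorem \ref{tailsharp}). In particular, positive reach always suffices for curves and surfaces, but not in dimension three.

For (ii), the closest results are those of Qiao and Polonik \cite{QP} and \cite[Theorem 3.1]{Qiao}. Chang, Jiang and Hu \cite{CJH} recently treated a smooth kernel field on a unit tangent bundle, which is locally a product. Theorem \ref{main} allows the projection onto the rescaled coordinates to drop rank on an arbitrary closed set. If its maximal rank is $r_1<r$, the required smoothness is $C^{r-r_1,1}$, the same as in Bates's form of Sard's theorem \cite{Bates}. With less smoothness even the leading term of $\beta_h$ can be wrong (Theorem \ref{mainsharp}). In the product case our theorem lowers positive reach to $C^1$, and it replaces the decay condition of \cite{Qiao} by Berman's classical one \cite{Berman}. It also covers $\chi$-fields on $C^1$ vector bundles.

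The main tool is a bound on the number of anisotropic boxes that meet the image of a smooth map, some of whose minors vanish identically (Proposition \ref{cover}). Counting boxes through Taylor polynomials and semialgebraic geometry is Yomdin's method \cite{Yomdin,YC}. Replacing the map by a polynomial destroys the exact vanishing of its minors, so above the finest scale we use polynomials only to cut up the domain. The use of density points at a critical exponent comes from work on Sard's theorem \cite{Bates,Moreira}, and our counterexamples adapt a map of Kaufman \cite{Kaufman}. Degrees of submanifolds and the negligibility of degenerate points are also studied in sub-Riemannian geometry \cite{MV,MTV}. Those works concern Hausdorff measure, which does not control the box counts needed here. The Gaussian part of the proof combines the harmonic mean formula \cite{Aldous}, a discretization in the spirit of \cite{AC}, and normal comparison.

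Sections \ref{s2} and \ref{s3} state the results for (i) and (ii). Section \ref{s4} contains the proofs, and Section \ref{s5} collects auxiliary facts.

\section{Extremes of unscaled Gaussian fields on general manifolds}\label{s2}

All fields are centered and continuous, with unit variance. Manifolds have no boundary. A structure $(E,\boldsymbol\alpha)$ consists of a splitting $\R^n=\R^{e_1}\times\dots\times\R^{e_k}$, written $t=(t_{(1)},\dots,t_{(k)})$, and exponents $\alpha_i\in(0,2]$. Put
\[
\rho(t)=\sum_{i=1}^k\|t_{(i)}\|^{\alpha_i}.
\]
A coordinate $l$ in the $i$th block has \emph{weight} $w_l=2/\alpha_i$. We write $w(I)=\sum_{l\in I}w_l$ and $\Lambda_u=\mathrm{diag}(u^{w_1},\dots,u^{w_n})$, so that $\rho(\Lambda_ut)=u^2\rho(t)$.

\begin{definition}[\cite{Pit96,Qiao}]
A field $X$ on $\M$ with covariance $r_X$ is locally-$(E,\boldsymbol\alpha,D_t)$-stationary if each $t\in\M$ has a nonsingular $n\times n$ matrix $D_t$ with
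\[
1-r_X(s,s')=(1+o(1))\,\rho(D_t(s-s'))\quad\text{as }s,s'\to t\text{ in }\M.
\]
\end{definition}

\emph{Notation.} We write $\CC^1=C^1$, and $\CC^\kappa=C^{j,\beta}$ if $\kappa=j+\beta$ with $j\ge1$ an integer and $0<\beta\le1$. Thus $\CC^2=C^{1,1}$, which for compact manifolds is the class of positive reach. The symbol $\HH_r$ denotes $r$-dimensional volume, $P_t$ is an $n\times r$ matrix whose columns form an orthonormal basis of $T_t\M$, and $\Psi(u)=e^{-u^2/2}/(u\sqrt{2\pi})$. For an $n\times r$ matrix $G$, let $\|G\|_r=\det(G^TG)^{1/2}$, and let $G_I$ consist of the rows with indices in $I$. We call $I$ \emph{active} for $G$ if these rows are linearly independent.

\emph{Pickands constants.} Let $W$ be the Gaussian field on $\R^n$ with mean $-\rho(t)$ and covariance $\rho(s)+\rho(t)-\rho(s-t)$. Let $\mathcal E$ be an independent standard exponential variable. For an injective $n\times r$ matrix $L$ with range $V$, set
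\begin{equation}\label{pick}
H_\gamma(L)=\gamma^{-r}\,\mathbb E\frac1{\#\{y\in\gamma\Z^r:\mathcal E+W(Ly)>0\}},\qquad
H(V)=\lim_{\gamma\to0}\frac{H_\gamma(L)}{\|L\|_r}.
\end{equation}
By Lemma \ref{const}, $H$ is well defined, positive and continuous. If $V=V_1\times\dots\times V_k$ with $V_i\subset\R^{e_i}$, then $H(V)$ is the usual constant $H_{R,\boldsymbol\alpha}=\prod_iH_{r_i,\alpha_i}$ of \cite{Pit96}, where $r_i=\dim V_i$ and $H_{0,\alpha}=1$.

\emph{Degrees.} For $1\le j\le r$ let
\[
q_j=\max\{w(I):|I|=j,\ I\text{ is active for }D_tP_t\text{ for some }t\in\M\},\qquad q=q_r.
\]
A set $B$ is \emph{leading} if $|B|=r$ and $w(B)=q$. For a matrix $G$ with no active set of weight above $q$, put
\begin{equation}\label{density}
J(G)=\Big(\sum_{B\text{ leading}}(\det G_B)^2\Big)^{1/2},\qquad \eta(G)=H(V(G))\,J(G).
\end{equation}
Here $V(G)$ is the limit of the range of $\Lambda_uG$ as $u\to\infty$. Its Pl\"ucker coordinates are $\det G_B$ for leading $B$ and zero otherwise. If $J(G)=0$ we set $\eta(G)=0$. Finally, let
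\[
q(\kappa)=\max_{1\le j\le r}\Big\{q_j-q_1+\frac{(r-j+1)q_1}{\kappa}\Big\},\qquad
\kappa_*=\max_{1\le j\le r}\frac{(r-j+1)\,q_1}{q_1+q-q_j}.
\]
Then $\kappa_*\ge1$, and $q(\kappa)\le q$ exactly when $\kappa\ge\kappa_*$.

\begin{theorem}\label{tail}
Let $X$ be locally-$(E,\boldsymbol\alpha,D_t)$-stationary on a compact $r$-dimensional $C^1$ submanifold $\M\subset\R^n$, with $r_X(s,t)<1$ for $s\ne t$. Suppose that either
\begin{itemize}
\item[(a)] $J(D_tP_t)>0$ for every $t\in\M$, or
\item[(b)] $\M$ is of class $\CC^{\kappa_*}$.
\end{itemize}
Then, as $u\to\infty$,
\begin{equation}\label{tailformula}
\PP\Big(\sup_{\M}X>u\Big)=(1+o(1))\,u^q\,\Psi(u)\int_\M\eta(D_tP_t)\,d\HH_r(t),
\end{equation}
and the integral is positive and finite.
\end{theorem}

\begin{theorem}\label{tailsharp}
(i) If (a) and (b) are replaced by the assumption that $\M$ is of class $\CC^\kappa$ with $1<\kappa<\kappa_*$, then $\PP(\sup_\M X>u)=O(u^{q(\kappa)}\Psi(u))$.

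(ii) Let $\omega_1\ge\dots\ge\omega_r\ge1$, $q_j=\omega_1+\dots+\omega_j$, $1<\kappa<\kappa_*$ and $\epsilon>0$. There are a structure and a compact $\CC^\kappa$ manifold $\M$ with degrees $q_1,\dots,q_r$ on which the field with covariance $e^{-\rho(s-t)}$ satisfies
\[
\PP\Big(\sup_\M X>u\Big)\ge u^{q(\kappa)-\epsilon}\,\Psi(u)\quad\text{for all large }u.
\]
Since $q(\kappa)>q$, formula \eqref{tailformula} fails when $\epsilon$ is small.
\end{theorem}

\begin{remark}\rm
a. If $\M$ is a product and $D_t$ is block diagonal, then (a) holds and $\eta(D_tP_t)=H_{R,\boldsymbol\alpha}\|D_tP_t\|_r$. This gives \cite[Theorem 2.1]{Qiao} for $C^1$ factors.

b. We always have $\kappa_*\le\min\{r,\max_i\alpha_i/\min_i\alpha_i\}$. Hence positive reach suffices if $r\le2$ or $\max\alpha_i\le2\min\alpha_i$. For $r=3$ and $\omega=(2/\alpha_1,2/\alpha_2,2/\alpha_2)$ we get $\kappa_*=3\alpha_2/(\alpha_2+2\alpha_1)$, so positive reach is insufficient once $\alpha_2>4\alpha_1$.

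c. Part (ii) covers every degree sequence whose maxima $q_1,\dots,q_r$ are attained at a common point. This is automatic when the $\alpha_i$ take at most two values. We do not claim optimality for other sequences, or within a prescribed ambient dimension.
\end{remark}

\textbf{Example.} Let $\M$ be the unit sphere in $\R\times\R^2$, with $D_t$ the identity. If $\alpha_1<\alpha_2$, then $J(P_t)=(1-t_1^2)^{1/2}$ and the tail is asymptotic to $\pi^2H_{1,\alpha_1}H_{1,\alpha_2}u^{2/\alpha_1+2/\alpha_2}\Psi(u)$. If $\alpha_1>\alpha_2$, then $J(P_t)=|t_1|$ and the tail is asymptotic to $2\pi H_{2,\alpha_2}u^{4/\alpha_2}\Psi(u)$.

\section{Extremes of rescaled Gaussian and $\chi$ fields on general manifolds}\label{s3}

Write $t=(t',t'')$, where $t'\in\R^{n_1}$ consists of one or more initial blocks, possibly all of them. Call the indices $1,\dots,n_1$ \emph{rescaled}, and let $\xi_h(t)=(ht',t'')$. For $0<h\le h_0$, let $Z_h$ be a field on a compact $r$-dimensional manifold $\M_h$. Let $\bar r_h$ be the covariance of $Z_h\circ\xi_h$ on $\xi_h^{-1}\M_h$.

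The family $\M_h$ is \emph{uniformly $\CC^\kappa$} if there is $\varepsilon_0>0$ with the following property. For all $h$ and $t\in\M_h$, the points of $\M_h$ within $\varepsilon_0$ of $t$ lie on a graph, contained in $\M_h$, over the ball of radius $2\varepsilon_0$ in the tangent plane at $t$. The functions defining these graphs have bounded $\CC^\kappa$ norms and equicontinuous derivatives. We assume the following.

\begin{itemize}
\item[(B1)] The $\M_h$ are uniformly $\CC^1$ and have bounded volumes. The projection $t\mapsto t'$ has maximal rank $r_1\ge1$ over all their tangent spaces. Put $r_2=r-r_1$.
\item[(B2)] Uniformly in $h$ and $t\in\xi_h^{-1}\M_h$,
\[
1-\bar r_h(s,s')=(1+o(1))\,\rho(D_{\xi_h(t),h}(s-s'))\quad\text{as }s,s'\to t.
\]
The matrices $D_{t,h}$ are block diagonal and continuous in $t$. They and their inverses are uniformly bounded.
\item[(B3)] For every $x>0$, $\sup\{\bar r_h(s,t):h\le h_0,\ \|s-t\|\ge x\}<1$.
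\item[(B4)] $Q(x)\log x\to0$ as $x\to\infty$, where $Q(x)=\sup\{|\bar r_h(s,t)|:h\le h_0,\ \|s'-t'\|>x\}$.
\end{itemize}

Consider the $r$-sets with exactly $r_1$ rescaled indices. Let $q$ be the largest weight of such a set that is active for some $P_t$, $t\in\M_h$, $h\le h_0$. In this section the \emph{leading} sets are the sets of this kind with weight $q$. Define $J$, $V$ and $\eta$ from the leading minors as in \eqref{density}, and put
\[
\mathcal I_h=\int_{\M_h}\eta(D_{t,h}P_t)\,d\HH_r(t),\qquad a_h=\sqrt{2r_1\log\tfrac1h},\qquad
\beta_h=a_h+\frac1{a_h}\log\frac{a_h^{q-1}\mathcal I_h}{\sqrt{2\pi}}.
\]

\begin{theorem}\label{main}
Assume (B1)--(B4) and $\liminf_{h\to0}\mathcal I_h>0$. Suppose that either
\begin{itemize}
\item[(a)] $\inf\{J(P_t):t\in\M_h,\ h\le h_0\}>0$, or
\item[(b)] the $\M_h$ are uniformly $\CC^\kappa$, where $\kappa\ge r_2+1$ and $\kappa>1$.
\end{itemize}
Then \eqref{gumbel} holds.
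\end{theorem}

\begin{theorem}\label{mainsharp}
Let $r_1,r_2\ge1$, $\alpha_1,\alpha_2\in(0,2]$ and $1<\kappa<r_2+1$. There is a compact $\CC^\kappa$ manifold $\M_h\equiv\M$, in a space with two blocks of exponents $\alpha_1,\alpha_2$, carrying fields that satisfy (B1)--(B4) with $\mathcal I_h$ a positive constant, such that for some $c>0$
\[
\PP\Big(\sup_\M Z_h>(1+c)\beta_h\Big)\to1.
\]
\end{theorem}

\begin{remark}\rm
a. With two blocks, the first rescaled, we have $q=2r_1/\alpha_1+2r_2/\alpha_2$ and $\eta=H_{R,\boldsymbol\alpha}J$. Products with reach bounded below are uniformly $\CC^1$ and satisfy (a), and $\beta_h$ is then the centering of \cite[Theorem 3.1]{Qiao}. The hypotheses of that theorem imply $Q(x)(\log x)^q\to0$, where $q\ge1$, and hence (B4).

b. Condition (B3) also applies to pairs with $s'=t'$. Such a gap is implicit in \cite{Qiao}, where the unscaled theorem is applied on each cell. It cannot be dropped, since two components of the second factor could carry the same field.
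\end{remark}

We turn to $\chi$-fields. Let $\mathcal L\subset\R^{n_1}$ be a compact $r_1$-dimensional $C^1$ manifold. Let $\pi_s$, $s\in\mathcal L$, be a $C^1$ family of orthogonal projections of $\R^p$ of rank $d\ge1$, and let $S_s$ be the unit sphere of the range of $\pi_s$. For an $\R^p$-valued Gaussian field $\mathbf X_h$,
\[
\sup_{s\in\mathcal L}\|\pi_s\mathbf X_h(s)\|=\sup_\M Z_h,\qquad Z_h(s,v)=v^T\mathbf X_h(s),\quad\M=\{(s,v):v\in S_s\}.
\]

\begin{corollary}
Suppose that $Z_h$ satisfies (B2)--(B4) with $E=\{n_1,p\}$, $\boldsymbol\alpha=\{\alpha,2\}$ and $D_{t,h}=\mathrm{diag}(B_{t,h},2^{-1/2}\mathbf I_p)$. Then \eqref{gumbel} holds with $q=2r_1/\alpha+d-1$ and
\[
\mathcal I_h=\frac{H_{r_1,\alpha}}{(2\pi)^{(d-1)/2}}\int_{\mathcal L}\int_{S_s}\|B_{(s,v),h}P_s\|_{r_1}\,d\HH_{d-1}(v)\,d\HH_{r_1}(s).
\]
\end{corollary}

Indeed, $\M\to\mathcal L$ is a submersion, so (a) holds. The constant follows from the coarea formula and $H_{d-1,2}=\pi^{-(d-1)/2}$.

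\section{Proofs}\label{s4}

We write $\lesssim$ and $\asymp$ for inequality and equality up to constant factors, and $\mathcal B(x,\varepsilon)$ for a closed ball. Let $N(S)$ be the number of half-open unit lattice cubes that meet $S$. It is comparable to the number of unit balls needed to cover $S$.

\subsection{Geometric construction}\label{geom}

\begin{lemma}\label{lift}
Let $\Sigma$ be a compact subset of a $d$-dimensional $C^1$ manifold $S$, with relative boundary $\partial\Sigma$. Let $\Phi:S\to\R^{n+r}$ be $C^1$, and let $\Phi^*$ consist of $d$ of its components. Suppose that on $\Sigma$ the number $|\det D\Phi^*|$ is positive and at least half the absolute value of every $d\times d$ minor of $D\Phi$. Put $c_0=2(n+r)$, and let $\Omega$ be the set of points of $\Phi(\Sigma)$ at distance more than $2c_0$ from $\Phi(\partial\Sigma)$. Then
\[
N(\Omega)\lesssim\int_\Sigma|\det D\Phi^*|,\qquad N(\Phi(\Sigma))\lesssim\int_\Sigma|\det D\Phi^*|+N(\Phi(\partial\Sigma)).
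\]
\end{lemma}

\begin{proof}
By Cramer's rule, $\|D\Phi\,v\|\le c_0\|D\Phi^*v\|$ on $\Sigma$. Let $x\in\Sigma$ with $\Phi(x)\in\Omega$, and let $\|y-\Phi^*(x)\|\le1$. Choose $z\in\Sigma$ minimizing
\[
\|\Phi(z)-\Phi(x)\|+2c_0\|\Phi^*(z)-y\|.
\]
The minimum is at most $2c_0$, so $z\notin\partial\Sigma$. If $\Phi^*(z)\ne y$, moving $z$ so that $\Phi^*(z)$ approaches $y$ at unit speed lowers the expression at rate at least $c_0$. Hence $\Phi^*(z)=y$.

Thus the image of $\Sigma\cap\Phi^{-1}(\mathcal B(\Phi(x),2c_0))$ under $\Phi^*$ contains a unit ball. By the area formula, the integral of $|\det D\Phi^*|$ over this set is bounded below. These sets are disjoint as $\Phi(x)$ runs over a maximal $5c_0$-separated subset of $\Omega$. This proves the first bound, and the second follows.
\end{proof}

Let $\kappa>1$, and let $f:(-1,2)^r\to\R^n$ have finite $\CC^\kappa$ norm. Let $A=\mathrm{diag}(A_1,\dots,A_n)$ with $A_l\ge1$, and put $A_I=\prod_{l\in I}A_l$ and $df_I=\bigwedge_{l\in I}df_l$. Let $\mathcal A$ be a family of nonempty index sets, containing a singleton, such that
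\[
df_I\equiv0\quad\text{for every nonempty }I\notin\mathcal A.
\]
All scales $\delta,\delta',\delta''$ below are powers of $2$. Let $\delta_*$ be the largest scale with $A_l\delta_*^\kappa\le1$ for all $\{l\}\in\mathcal A$, and set
\[
e(\delta)=\max_{I\in\mathcal A}A_I\delta^{|I|+\kappa-1},\qquad
\Theta(\delta)=\max_{\delta_*\le\delta'<\delta}(\delta')^{-r}e(\delta'),\qquad\Theta(\delta_*)=0.
\]
Note that $e(2\delta)\lesssim e(\delta)$.

Let $S$ be a $d$-dimensional $C^1$ submanifold of the domain, with unit tangent $d$-vector $\tau$ at $x$. For $|I|+|K|=d$, with $I$ possibly empty, define
\[
\Delta_{I,K}(x)=A_I\delta^{|I|}\,|(df_I\wedge dx_K)(\tau)|,\qquad\Pi_\delta(x,S)=\max_{I,K}\Delta_{I,K}(x).
\]
The numbers $\delta^{-d}\Delta_{I,K}$ are the absolute values of the maximal minors of $D\Phi$ on $S$, where
\[
\Phi(x)=(Af(x),\,x/\delta).
\]
Therefore $\Pi_\delta(x,S)\asymp\prod_i(1+s_i^2)^{1/2}$, where the $s_i$ are the singular values of $\delta ADf(x)$ on $T_xS$. It follows that $\Pi_\delta(x,S')\lesssim\Pi_\delta(x,S)$ for a submanifold $S'\subset S$. Also, $\Pi_\delta$ is nondecreasing in $\delta$. When $S$ is the whole domain we write $\Pi_\delta(x)$.

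\begin{proposition}\label{cover}
For each dyadic cube $C\subset[0,1]^r$ of side $\delta\ge\delta_*$,
\[
N(Af(C))\lesssim\sup_C\Pi_\delta+\delta^r\,\Theta(\delta).
\]
The constant depends only on $n,r,\kappa$ and a bound for the norm of $f$.
\end{proposition}

\begin{proof}
We use the semialgebraic facts (S1)--(S3) of Section \ref{s5}. On a cube of side $\delta$, let $p$ be a Taylor polynomial with $\|f-p\|\lesssim\delta^\kappa$ and $\|Df-Dp\|\lesssim\delta^{\kappa-1}$. For $I\in\mathcal A\cup\{\emptyset\}$, define $\tilde\Delta_{I,K}$ by substituting $p$ for $f$. For all other $I$, set $\tilde\Delta_{I,K}=0$. Then, on every submanifold,
\begin{equation}\label{minor}
|\Delta_{I,K}-\tilde\Delta_{I,K}|\le c_1e(\delta).
\end{equation}
Call $x\in S$ \emph{settled at scale $\delta$} if $\delta=\delta_*$ or $\Pi_\delta(x,S)\ge4c_1e(\delta)$.

We prove two estimates by induction on $d$, for $d$-dimensional semialgebraic $C^1$ manifolds $S$ of bounded complexity and closed dyadic cubes $C$ of side $\delta\ge\delta_*$. Let $S(C,\mu)$ be the set of $x\in S\cap C$ that are settled at scale $\delta$ and satisfy $\Pi_\delta(x,S)\le\mu$. The estimates are
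\begin{align}
N(Af(S(C,\mu)))&\lesssim\mu+\sum_{\delta_*\le\delta'<\delta}(\delta/\delta')^{d-1}e(\delta'),\label{step}\\
N(Af(S\cap C))&\lesssim\sup_{S\cap C}\Pi_\delta(\cdot,S)+\sum_{\delta_*\le\delta'<\delta}(\delta/\delta')^{d}e(\delta').\label{ind}
\end{align}
For $d=0$ the set $S$ has boundedly many points and $\Pi_\delta=1$, so both hold. Let $d\ge1$.

\emph{Step 1: proof of \eqref{step}.} Suppose first that $\delta>\delta_*$. By \eqref{minor}, $S(C,\mu)$ is covered by the sets
\[
\Sigma=\{x\in S\cap C:\ 3c_1e(\delta)\le\tilde\Delta_{I,K}=\max_{I',K'}\tilde\Delta_{I',K'}\le2\mu\},
\]
one for each pair $(I,K)$. They are closed in $S$ and have bounded complexity. On $\Sigma$, \eqref{minor} gives $\Delta_{I,K}\ge\Pi_\delta(\cdot,S)/2$ and $\Pi_\delta(\cdot,S)\le3\mu$.

We may assume that $\Sigma$ is compact. Indeed, its points at distance at least $\varepsilon$ from $\overline S\setminus S$ form a compact set whose complexity is bounded independently of $\varepsilon$, and $N$ is continuous along increasing unions. Since $\HH_d(\Sigma)\lesssim\delta^d$ and $x/\delta$ ranges over a unit cube, Lemma \ref{lift} gives
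\begin{equation}\label{bdry}
N(Af(\Sigma))\lesssim\mu+N(Af(\partial\Sigma)).
\end{equation}
The set $\partial\Sigma\subset\Sigma$ is a union of boundedly many manifolds $S'$ of bounded complexity and dimension less than $d$. On each of them $\Pi_\delta(\cdot,S')\lesssim\mu$. Applying \eqref{ind} to them proves \eqref{step}.

If $\delta=\delta_*$, put $\tilde\Phi=(Ap,x/\delta)$. The coordinates $f_l$ with $\{l\}\notin\mathcal A$ are constant, so $\|\Phi-\tilde\Phi\|\lesssim1$ and $\|D\Phi\,v-D\tilde\Phi\,v\|\lesssim\|v\|/\delta$. Both $\|D\Phi\,v\|$ and $\|D\tilde\Phi\,v\|$ are at least $\|v\|/\delta$. Hence they are comparable, and so are the Jacobians of the two maps on $S$. Now take for $\Sigma$ the part of $S\cap C$ where a given minor of $D\tilde\Phi$ is the largest and is at most a suitable constant times $\mu\delta^{-d}$. Lemma \ref{lift}, applied to $\tilde\Phi$, gives \eqref{bdry} again, and we finish as before.

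\emph{Step 2: proof of \eqref{ind}.} Assign to $x\in S\cap C$ the largest scale $\delta'\in[\delta_*,\delta]$ at which it is settled. Points with $\delta'=\delta$ are handled by \eqref{step}. If $\delta'<\delta$, then
\[
\Pi_{\delta'}(x,S)\le\Pi_{2\delta'}(x,S)<4c_1e(2\delta').
\]
The set $S\cap C$ meets $O((\delta/\delta')^d)$ cubes of side $\delta'$. By \eqref{step}, the points with $\delta'<\delta$ contribute at most a constant times
\[
\sum_{\delta_*\le\delta'<\delta}\Big(\frac\delta{\delta'}\Big)^d\sum_{\delta_*\le\delta''\le\delta'}\Big(\frac{\delta'}{\delta''}\Big)^{d-1}e(\delta'')
\le2\sum_{\delta_*\le\delta''<\delta}\Big(\frac\delta{\delta''}\Big)^de(\delta'').
\]
This completes the induction.

\emph{Step 3: replacing the sum by a maximum when $d=r$.} By continuity we may work with half-open cubes. Call a subcube of $C$ of side $\delta'>\delta_*$ \emph{rich} if the supremum of $\Pi_{\delta'}$ on it is at least $10c_1e(\delta')$. Let $C(x)$ be the largest rich cube containing $x$ at whose scale $x$ is settled. If there is none, let $C(x)$ be the cube of side $\delta_*$ containing $x$.

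If $C(x)$ has side $\delta'<\delta$, then $\Pi_{\delta'}(x)\le\Pi_{2\delta'}(x)\le10c_1e(2\delta')$. Moreover,
\[
\sum_{\delta_*\le\delta''<\delta'}(\delta'/\delta'')^{r-1}e(\delta'')\le(\delta')^r\,\Theta(\delta)\qquad(\delta'\le\delta).
\]
So by \eqref{step}, the points with $C(x)=C'$ contribute $O(|C'|\Theta(\delta))$, plus $O(\sup_C\Pi_\delta)$ if $C'=C$. It remains to show that the distinct cubes $C(x)$ have total volume $O(|C|)$. This is clear for those of side $\delta_*$.

On a rich cube $C'$, some $\tilde\Delta_{I,K}$ has supremum at least $9c_1e(\delta')$. It is the absolute value of a polynomial of bounded degree. By Markov's inequality for polynomials, it is at least $5c_1e(\delta')$ on a dyadic subcube $C^\circ$ of side $2^{-\nu}\delta'$, where $\nu$ depends only on $r$ and $\kappa$. All points of $C^\circ$ are settled at scale $\delta'$, so no cube $C(x)$ lies inside $C^\circ$. Consequently, if the subcubes $C^\circ$ of two selected rich cubes intersect, their generations differ by less than $\nu$. These subcubes therefore overlap at most $\nu$ times, which gives the volume bound.
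\end{proof}

\subsection{Negligibility of the degenerate points}

We treat two settings together. In both, $X$ is a field on a manifold $\M$, and $F\subset\M$ is compact.

\emph{Case U.} The numbers $q_j$ are those of Theorem \ref{tail}. The manifold $\M$ is $C^1$ and need not be compact. Every $j$-set active for some $P_t$ has weight at most $q_j$, and the boundary of $F$ in $\M$ has measure zero. The covariance is $e^{-\rho(s-t)}$, $D_t$ is the identity, $A=\Lambda_u$ and $m=u^q$.

\emph{Case R.} In the setting of Theorem \ref{main}, fix $z$ and let $u=\beta_h+z/a_h$. Take $F=\M=\M_h$, $X=Z_h$, $D_t=D_{t,h}$, $A=\Lambda_u\xi_h^{-1}$ and $m=h^{-r_1}u^q$. Since $\mathcal I_h\asymp1$, direct substitution gives
\begin{equation}\label{level}
u^2\sim2r_1\log(1/h),\qquad m\Psi(u)\,\mathcal I_h\to e^{-z}.
\end{equation}

In both cases $A_B=m$ for leading $B$, and $A_I=o(m)$ for every other active set. Each ratio $A_l/A_b$ equals $1$ or tends to $0$ or $\infty$. For a fixed matrix $G=P_t$ or $D_tP_t$, we have $J(G)=\lim m^{-1}\|AG\|_r$, and $V(G)$ is the limit of the range of $AG$. As $D_t$ commutes with $A$, it follows that $J(D_tP_t)\asymp J_t$, where $J_t=J(P_t)$.

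\begin{lemma}\label{negl}
Under (a) or (b) of the corresponding theorem,
\begin{equation}\label{small}
\lim_{\lambda\to0}\limsup_{u\to\infty}\,m^{-1}N(A\{t\in F:J_t<\lambda\})=0.
\end{equation}
\end{lemma}

\begin{proof}
Under (a) the set is empty for small $\lambda$. Under (b), $F$ is covered by boundedly many sets $f([0,1]^r)$, where $f:(-1,2)^r\to\M$ has bounded norm. It suffices to treat one of them. For fixed $\delta$,
\begin{equation}\label{pifixed}
\Pi_\delta(x)\lesssim m\delta^rJ_{f(x)}+o(m).
\end{equation}

\emph{Case R.} Let $\mathcal A$ consist of the nonempty sets active at some point of some $\M_h$. Consider $A_I(\delta')^{|I|+\kappa-1-r}$ for $\delta_*\le\delta'\le1$. If $I$ has $r_1$ rescaled indices, the exponent is nonnegative. The term is then $m(\delta')^{\kappa-1}$ for leading $I$, and $o(m)$ otherwise. If $I$ has $i<r_1$ rescaled indices, the exponent is at least $i-r_1$. The term is then at most
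\[
u^{O(1)}h^{-i-(r_1-i)/\kappa}=o(m).
\]
Hence $\Theta(\delta)\le m\delta^{\kappa-1}+o(m)$. Apply Proposition \ref{cover} to the cubes of a small fixed side $\delta$ that meet $\{J_{f(x)}<\lambda\}$. The upper limit in \eqref{small} is $O(\lambda+\delta^{\kappa-1})$, which suffices.

\emph{Case U with $\kappa=\kappa_*>1$.} Take $\mathcal A=\{I:1\le|I|\le r,\ w(I)\le q_{|I|}\}$. Then $\delta_*\asymp u^{-q_1/\kappa}$. Evaluating each term at the two ends of $[\delta_*,1]$ gives
\begin{equation}\label{ebound}
\delta^{-r}e(\delta)=\max_ju^{q_j}\delta^{j+\kappa-1-r}\lesssim u^{\max\{q,q(\kappa)\}}.
\end{equation}
At $\kappa=\kappa_*$ the right side is $m$, so we must gain a small factor.

Let $g$ be a minor of $Df$, of any order, and let $x$ be a density point of $\{g=0\}$. Then $g(y)=o(\|y-x\|^{\kappa-1})$. To see this, fix $\epsilon>0$ and put $s=\epsilon\|y-x\|$. On $\mathcal B(y,s)$, the function $g$ is within $O(s^{\kappa-1})$ of a polynomial of bounded degree. For $y$ near $x$, $g$ vanishes on half of this ball. By the Remez inequality, the polynomial is $O(s^{\kappa-1})$ on the whole ball, and so is $g(y)$.

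Let $Z=\{x\in[0,1]^r:J_{f(x)}=0\}$, $c_2=2c_0+r+1$ and $\theta>0$. By the preceding paragraph, there are a scale $\delta_0$ and a set $Z_0\subset Z$ with $|Z\setminus Z_0|<\theta$ such that for $x\in Z_0$ and $\delta\le\delta_0$, every minor $g$ satisfies on $\mathcal B(x,c_2\delta)$ one of the bounds
\begin{equation}\label{kinds}
|g|\le\theta\delta^{\kappa-1}\qquad\text{or}\qquad|g-g(x)|\le|g(x)|/4.
\end{equation}
Decrease $\delta_0$ so that the closed cubes of side $\delta_0$ meeting $Z$ have total volume at most $|Z|+\theta$, and so that $J_{f(x)}\le\theta$ on them. For small $\lambda$ they cover $\{J_{f(x)}<\lambda\}$.

Starting from these cubes, subdivide a cube $C$ of side $\delta$ whenever $\delta>\delta_*$, $C$ meets $Z_0$, and $\sup_C\Pi_\delta\le2\theta e(\delta)$. By \eqref{pifixed} and \eqref{ebound}, for large $u$ every final cube satisfies
\[
\sup_C\Pi_\delta\lesssim\theta m|C|.
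\]
The final cubes that miss $Z_0$ have total volume at most $2\theta$. By Proposition \ref{cover}, they contribute $O(\theta m)$.

We claim that $N(Af(C))\lesssim\sup_C\Pi_\delta$ for each remaining final cube. For $\delta=\delta_*$ this is Proposition \ref{cover}. Otherwise $\sup_C\Pi_\delta>2\theta e(\delta)$. Choose $x\in C\cap Z_0$ and let $\Sigma=\mathcal B(x,c_2\delta)$. Minors of the first kind in \eqref{kinds} give $\Delta_{I,K}\le\theta e(\delta)$ on $\Sigma$. The supremum over $C$ thus comes from a minor of the second kind, whence $\Pi_\delta(x)\ge\frac85\theta e(\delta)$. It follows that on $\Sigma$ all $\Delta_{I,K}$ are at most $\frac54\Pi_\delta(x)$, while the one that is largest at $x$ is at least $\frac34\Pi_\delta(x)$. The component $x/\delta$ of $\Phi$ keeps $\Phi(C)$ at distance more than $2c_0$ from $\Phi(\partial\Sigma)$. The first bound of Lemma \ref{lift} proves the claim. The total contribution is $O(\theta m)$, and $\theta$ is arbitrary.

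\emph{Case U with $\kappa_*=1$.} Here $q=rq_1$, and coordinates of weight above $q_1$ are constant on the chart. Put $\ell=\lambda^{-1/r}$. Consider a cube of side $\ell u^{-q_1}$ containing a point $x$ with $J_{f(x)}<\lambda$. On it, $Af$ is within $o(1)$ of an affine map with linear part $u^{q_1}G$, where $G$ is $Df(x)$ with the rows of weight below $q_1$ set to zero. Since $\|G\|_r\lesssim\lambda$, the least singular value of $G$ is $O(1/\ell)$. The cube therefore contributes $O(\ell^{r-1})$, and the total is $O(m/\ell)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The theorem follows from \eqref{level}, Lemma \ref{negl} and the next result.

\begin{proposition}\label{gauss}
In Case U or Case R, suppose that \eqref{small} holds. Then
\[
\PP\Big(\sup_FX>u\Big)=1-\exp\Big(-m\Psi(u)\int_F\eta(D_tP_t)\,d\HH_r(t)\Big)+o(m\Psi(u)).
\]
\end{proposition}

\begin{proof}
Put $T=A\M$ and $Y(At)=X(t)$. We have $u^2(1-r_Y(s,t))\asymp\min\{\rho(s-t),u^2\}$; in Case R this follows from (B2) and (B3). Thus condition \eqref{C} of the Appendix holds, with $\alpha_0=\min_i\alpha_i$. Fix small $\lambda,\gamma>0$, let $T_\lambda=A\{t\in F:J_t\ge\lambda\}$, and let $v=u+O(1/u)$. In Steps 1--4, implicit constants may depend on $\lambda$ and $\gamma$.

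\emph{Step 1: charts.} Near a point with $J_t\ge\lambda$, choose the leading $B$ that maximizes $|\det(P_t)_B|$. In a ball whose radius depends only on $\lambda$, $\M$ is a graph $t=f(x)$ over $x=t_B$, with $Df$ bounded and equicontinuous. If $b\in B$ and $A_l/A_b\to\infty$, then
\begin{equation}\label{tri}
\partial_bf_l\equiv0.
\end{equation}
Otherwise $I=(B\setminus\{b\})\cup\{l\}$ would be active, with $A_I/m\to\infty$.

Let $A'=\mathrm{diag}(A_b)_{b\in B}$, and parametrize $T$ by $\psi(A'x)=Af(x)$. By \eqref{tri}, $D\psi(A'x)=L_t+o(1)$ uniformly, where $L_t$ is $Df(x)$ with all entries $(l,b)$ having $A_l\ne A_b$ set to zero. In particular, $\psi$ is uniformly Lipschitz, and it does not decrease distances. Taking minors shows that $D_tL_t$ has range $V(D_tP_t)$ and that
\begin{equation}\label{jac}
\|D_tL_t\|_r\,dx=J(D_tP_t)\,d\HH_r(t).
\end{equation}
For $At=\psi(\bar x)$ and bounded $y,y'$, local stationarity gives, uniformly,
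\begin{equation}\label{loc}
u^2\big(1-r_Y(\psi(\bar x+y),\psi(\bar x+y'))\big)=\rho(D_tL_t(y-y'))+o(1).
\end{equation}

\emph{Step 2: discretization.} Tile $\R^n$ by cubes of side $u^{1/2}$, and let $\mathcal N_j$ be the $ju^{1/4}$-neighbourhood of their faces. The image under $A$ of a compact neighbourhood of $F$ in $\M$ has volume $O(m)$. By averaging over translations of the tiling, we may assume that its part in $\mathcal N_3$ has volume $O(mu^{-1/4})$.

Keep the cubes $C$ that meet $T_\lambda$ and satisfy $T\cap C\subset AF$. Since $\|A^{-1}\|\le1/u$, each such $T\cap C$ lies in one chart $\psi$. Set
\[
\Gamma_C=(\psi(\gamma\Z^r)\cap C)\setminus\mathcal N_1,\qquad\Gamma=\bigcup_C\Gamma_C,\qquad T'=T_\lambda\setminus\bigcup_C(C\setminus\mathcal N_2).
\]
The set $\Gamma$ is $\gamma$-separated and has $O(m)$ points, of which $o(m)$ lie in $\mathcal N_2$. A point of $T'$ lies in $\mathcal N_2$ or is the image of a point within $O(u^{-1/2})$ of $\partial F$. Hence the unit neighbourhood of $T'$ in $T$ has volume $o(m)$. Unit balls centered in $T_\lambda$ contain a volume of $T$ that is bounded below, so $N(T')=o(m)$.

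\emph{Step 3: the sum over cubes.} Apply Lemma \ref{cluster} to $Y\circ\psi$ in each cube. By \eqref{loc}, a grid point $g\notin\mathcal N_2$ contributes $\Psi(v)(\gamma^rH_\gamma(D_tL_t)+o(1))$, where $At$ may be any point of the lattice cell of $g$. Using $\det A'=m$ and \eqref{jac}, we obtain
\begin{equation}\label{sum}
\sigma(v):=\sum_C\PP\Big(\max_{\Gamma_C}Y>v\Big)
=m\Psi(v)\Big(\int_{F'}\frac{H_\gamma(D_tL_t)}{\|D_tL_t\|_r}J(D_tP_t)\,d\HH_r+o(1)\Big).
\end{equation}
Here $AF'=\bigcup_C(T\cap C)$. Apart from a set of measure $o(1)$, we have $J_t<\lambda$ on $F\setminus F'$.

\emph{Step 4: asymptotic independence.} We bound the sum in \eqref{berman} over pairs $g,g'$ in different cubes. Such pairs satisfy $\|g-g'\|\ge u^{1/4}$. In Case U call all pairs near. In Case R call a pair near if the first components of the corresponding points of $\xi_h^{-1}\M_h$ are within $h^{-\epsilon}$ of each other.

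In Case U, each $g$ has $u^{O(1)}$ near partners. In Case R it has at most $u^{O(1)}h^{-\epsilon n}$, because $\M_h$ is covered by boundedly many unit balls. By \eqref{C}, a near pair contributes at most
\[
e^{-v^2/2}\exp\big(-c\min\{\|g-g'\|^{\alpha_0},u^2\}\big).
\]
For small $\epsilon$, the total is $o(m\Psi(u))$. The remaining pairs have $|r_Y|\le Q(h^{-\epsilon})=o(u^{-2})$ by (B4). By \eqref{level}, they contribute $o(m^2u^{-2}e^{-u^2})=o(m\Psi(u))$. Each term of $\sigma(v)$ is at most $u^{O(1)}\Psi(u)\to0$, so
\begin{equation}\label{poisson}
\PP\Big(\max_\Gamma Y>v\Big)=1-e^{-\sigma(v)}+o(m\Psi(u)).
\end{equation}

\emph{Step 5: removing the grid.} Every point of $T_\lambda\setminus T'$ is within $c_\lambda\gamma$ of $\Gamma$, and $|\Gamma|\le c_\lambda\gamma^{-r}m$. Take $v=u-\gamma^{\alpha_0/4}/u$. Lemma \ref{box} gives
\begin{align*}
\PP\Big(\max_\Gamma Y>u\Big)\le\PP\Big(\sup_FX>u\Big)\le{}&\PP\Big(\max_\Gamma Y>v\Big)+c\,\Psi(u)\big(N(AF\setminus T_\lambda)+N(T')\big)\\
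&+c_\lambda'\,m\Psi(u)\,\gamma^{-r}\exp(-c_\lambda''\gamma^{-\alpha_0/2}),
\end{align*}
where $c$ does not depend on $\lambda$ or $\gamma$. Insert \eqref{sum} and \eqref{poisson}, and note that $\Psi(v)/\Psi(u)\to\exp(\gamma^{\alpha_0/4})$. Let $u\to\infty$, then $\gamma\to0$ using Lemma \ref{const}, and finally $\lambda\to0$ using \eqref{small}.
\end{proof}

\subsection{Proof of Theorem \ref{tail}}\label{prooftail}

We freeze the matrix $D_t$ and reduce to Case U. Fix $\theta\in(0,1/2)$. Each $t\in\M$ has an open neighbourhood $U_t$ on which
\begin{equation}\label{slep}
e^{-(1+\theta)\rho(D_t(s-s'))}\le r_X(s,s')\le e^{-(1-\theta)\rho(D_t(s-s'))}.
\end{equation}
Under (a), shrink $U_t$ so that $J(D_tP_s)>0$ on it.

\emph{Step 1: every $j$-set active for $D_tP_s$, $s\in U_t$, has weight at most $q_j$.} Activity is an open condition. It is therefore enough to consider the dense set of points $s$ near which the largest weight of an active $r$-set is constant. Take an active $B$ of that weight. Let $\varphi$ parametrize $\M$ near $s$ by the $B$-coordinates of $D_t\M$, and put $f=D_t\varphi$ and $\tilde f=D_s\varphi$. As in \eqref{tri}, $\partial_bf_l\equiv0$ when $w_l>w_b$.

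Let $v\ne0$ be supported on the coordinates of $B$ of a single weight $w$. Then, for all $x$ near $\varphi^{-1}(s)$,
\[
\rho(f(x+\varepsilon v)-f(x))\asymp\varepsilon^{2/w}\qquad(\varepsilon\downarrow0).
\]
By \eqref{slep} at $t$ and at $s$, the same holds for $\tilde f$. The upper bound forces $\partial_v\tilde f_l\equiv0$ for $w_l>w$. The lower bound then forces $\partial_v\tilde f_l(x)\ne0$ for some $l$ with $w_l=w$.

Thus $Df$ and $D\tilde f$ are both block triangular with injective diagonal blocks. In each of them, the rows of weight at least $w$ have rank $\#\{b\in B:w_b\ge w\}$. These ranks determine the largest weight of an active $j$-set, since such a set can be chosen greedily in order of decreasing weight. That weight is therefore the same for $D_tP_s$ and $D_sP_s$, and it is at most $q_j$.

\emph{Step 2: local asymptotics.} Let $F\subset U_t$ be compact, with boundary of measure zero. By Step 1, Lemma \ref{negl} and Proposition \ref{gauss} apply to $D_tF\subset D_tU_t$. Multiplying $\rho$ by $c$ amounts to replacing $D_t$ by $\Lambda_{\sqrt c}D_t$, which multiplies $\eta$ by $c^{q/2}$. By \eqref{slep}, Slepian's inequality and the area formula, all limit points of $\PP(\sup_FX>u)/(u^q\Psi(u))$ lie between the two numbers
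\[
(1\pm\theta)^{q/2}\int_F\eta(D_tP_s)\,d\HH_r(s).
\]
The integrand is continuous in $s$. Apply this to shrinking coordinate balls around $s\in U_t$, once with $D_t$ and once with $D_s$. We find that $\eta(D_sP_s)=(1+O(\theta))\,\eta(D_tP_s)$ on $U_t$. Since $\theta$ is arbitrary, $s\mapsto\eta(D_sP_s)$ is continuous. It is positive somewhere by the definition of $q$, so its integral is positive and finite.

\emph{Step 3: summation.} Cover $\M$ by finitely many such sets $F$ with disjoint interiors. The union bound gives the upper estimate in \eqref{tailformula}, up to a factor $1+O(\theta)$. For the lower estimate, shrink the sets to disjoint ones of the same kind, losing arbitrarily little measure. For $s,s'$ in different sets, the variance of $X(s)+X(s')$ is bounded away from $4$. By Borell's inequality, each joint exceedance has probability $o(\Psi(u))$. Apply Bonferroni's inequality and let $\theta\to0$. \qed

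\subsection{Proofs of Theorems \ref{tailsharp} and \ref{mainsharp}}

For Theorem \ref{tailsharp}(i), localize by \eqref{slep} and Step 1 of Section \ref{prooftail}. Then combine Lemma \ref{box}, Proposition \ref{cover} and \eqref{ebound}, which holds for every $\kappa>1$. The counterexamples use the following variant of Kaufman's construction \cite{Kaufman}.

\begin{lemma}\label{kauf}
Let $p\ge2$, $\kappa>1$ and $0<s<p/\kappa$. There is a $\CC^\kappa$ map $g:\R^p\to\R^p$, supported in $(0,1)^p$, with $\mathrm{rank}\,Dg\le1$ everywhere, whose image contains an $\varepsilon$-separated set of at least $c\varepsilon^{-s}$ points for every $\varepsilon\le1$.
\end{lemma}

\begin{proof}
Choose $\kappa'>\kappa$ and an integer $b$ with $p\log b>s\kappa'\log(3b)$, and put $\mu=(3b)^{-\kappa'}$. For $i\in\{0,\dots,b-1\}^p$, let $\sigma_i$ be the homothety of $[0,1]^p$ onto the central cube of side $1/(3b)$ in $(i+[0,1]^p)/b$. Let $\phi_i$ be smooth, equal to $1$ on that central cube, and supported in the interior of $(i+[0,1]^p)/b$. Define
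\[
g_0=\sum_i i\,\phi_i,\qquad g=\sum_{\nu\ge0}\mu^\nu\sum_{i_1,\dots,i_\nu}g_0\circ(\sigma_{i_1}\cdots\sigma_{i_\nu})^{-1}.
\]
The terms of level $\nu$ have disjoint supports, and their sum has $\CC^\kappa$ norm $O(\mu^\nu(3b)^{\nu\kappa})$. So the series converges in $\CC^\kappa$. Wherever one term has nonzero derivative, all terms of lower level are locally constant. Hence at most one term contributes to $Dg$ at any point, and its rank is at most one.

Finally, $g(\sigma_{i_1}\cdots\sigma_{i_\nu}(0))=i_1+\mu i_2+\dots+\mu^{\nu-1}i_\nu$. Since $\mu<1/(3b)$, these $b^{p\nu}\ge\mu^{-s\nu}$ values are $\mu^{\nu-1}/2$-separated.
\end{proof}

For $1\le j<r$ and $p=r-j+1$, regard $g$ as a map on $(\R/\Z)^p$, and let
\[
\M=\big\{\big(g(x_{j+1},\dots,x_{r+1}),\,e^{2\pi\mathrm ix_2},\dots,e^{2\pi\mathrm ix_{r+1}}\big):x_2,\dots,x_{r+1}\in\R/\Z\big\}\subset\R^p\times(\R^2)^r.
\]
This is a graph over a torus, hence a compact $r$-dimensional $\CC^\kappa$ manifold. Let $X$ have covariance $e^{-\rho(s-t)}$.

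\begin{proof}[Proof of Theorem \ref{tailsharp}(ii)]
Let $j$ attain the maximum defining $q(\kappa)$. Then $j<r$, because $q(\kappa)>q$. Give the factor $\R^p$ the weight $\omega_1$, and give the $r$ planes the weights $\omega_2,\dots,\omega_r,\omega_r$. An active set has at most one index in each factor, so the $i$th degree is at most $\omega_1+\dots+\omega_i$. Equality holds at points where $\partial g/\partial x_{r+1}\ne0$. Such points exist because $g$ is nonzero and supported in $(0,1)^p$.

Let $x_i$ run over a grid of mesh about $u^{-\omega_i}$ for $2\le i\le j$, and let $g$ run over a $u^{-\omega_1}$-separated set of values. We obtain a $1$-separated set $\Gamma\subset\Lambda_u\M$ with $|\Gamma|\asymp u^{q_j-q_1+sq_1}$. By \eqref{two}, the number of exceedances of $u$ at the corresponding points has first and second moments of order $|\Gamma|\Psi(u)$. The Cauchy--Schwarz inequality gives $\PP(\sup_\M X>u)\gtrsim|\Gamma|\Psi(u)$. Take $s$ close to $p/\kappa$.
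\end{proof}

\begin{proof}[Proof of Theorem \ref{mainsharp}]
Take $j=r_1$, so that $p=r_2+1>\kappa$, and choose $s>1$. The first block consists of $\R^p$ and the planes of $x_2,\dots,x_{r_1}$. The remaining planes form the second block. The projection onto the first block has maximal rank $r_1$. The fields $Z_h=X\circ\xi_h^{-1}$ satisfy (B1)--(B4), and $\mathcal I_h$ is a positive constant.

There are at least $c(h\log\frac1h)^{-(r_1-1+s)}$ points of $\M$ whose first components are $h\log\frac1h$-separated. Their correlations tend to zero uniformly. By Slepian's comparison with equicorrelated variables, with probability tending to one their maximum is at least $(1-o(1))\sqrt{2(r_1-1+s)\log(1/h)}$. Since $s>1$ and $\beta_h\sim a_h$, the theorem follows.
\end{proof}

\section{Appendix}\label{s5}

\emph{Semialgebraic sets.} A family of semialgebraic subsets of $\R^r$ has bounded complexity if its members are described by boundedly many polynomials of bounded degree, with arbitrary coefficients. We use the following standard facts; see \cite[Chapters 2--4 and 7]{vdD} and \cite[Chapters 4--5]{YC}.
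\begin{itemize}
\item[(S1)] Sets defined from sets of bounded complexity by a fixed first-order formula have bounded complexity. This covers conditions on closures, distances and tangent spaces.
\item[(S2)] A set of bounded complexity is a union of boundedly many $C^1$ manifolds of bounded complexity. The relative boundary of a semialgebraic subset of a $d$-dimensional semialgebraic manifold has dimension less than $d$.
\item[(S3)] A set of bounded complexity and dimension at most $d$, lying in a cube of side $\delta$, has $\HH_d$-measure $O(\delta^d)$. It meets $O((\delta/\delta')^d)$ dyadic cubes of side $\delta'\le\delta$.
\end{itemize}

\emph{Normal comparison.} Split a Gaussian vector with standard marginals into groups. Making the groups independent changes the probability that its maximum exceeds $v$ by at most
\begin{equation}\label{berman}
\sum\Big|\int_0^{r_{ij}}\frac{e^{-v^2/(1+s)}}{2\pi\sqrt{1-s^2}}\,ds\Big|\le\sum|r_{ij}|\exp\Big(-\frac{v^2}{1+\max(r_{ij},0)}\Big).
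\end{equation}
The sums run over pairs in different groups, and $r_{ij}$ is their correlation. See the proof of \cite[Theorem 4.2.1]{LLR}.

\emph{Local estimates.} We include short proofs of the remaining facts, in the uniform form used above. Let $\alpha_0=\min_i\alpha_i$, and consider fields $Y=Y_u$ on subsets of a Euclidean space such that
\begin{equation}\label{C}
\begin{aligned}
u^2(1-r_Y(s,t))&\lesssim\|s-t\|^{\alpha_0}&&\text{if }\|s-t\|\le1,\\
u^2(1-r_Y(s,t))&\gtrsim\min\{\|s-t\|^{\alpha_0},u^2\}&&\text{if }\|s-t\|\ge1.
\end{aligned}
\end{equation}
For $v=u+O(1/u)$ and $\|s-t\|\ge1$, the normal tail bound for $Y(s)+Y(t)$ gives
\begin{equation}\label{two}
\PP(Y(s)>v,\,Y(t)>v)\le\Psi(v)e^{-v^2(1-r_Y(s,t))/4}\le\Psi(v)e^{-c\min\{\|s-t\|^{\alpha_0},u^2\}}.
\end{equation}

\begin{lemma}\label{box}
Assume \eqref{C}. If $g\in S\subset\mathcal B(g,\varepsilon)$, $\varepsilon\le1/2$ and $0\le\tau\le1$, then for large $u$
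\[
\PP\Big(Y(g)\le u-\tau/u,\ \sup_SY>u\Big)\lesssim\Psi(u)\,e^{-c\tau^2/\varepsilon^{\alpha_0}}.
\]
Consequently, $\PP(\sup_SY>u)\lesssim N(S)\Psi(u)$ for every subset $S$ of the index set.
\end{lemma}

\begin{proof}
The variable $\zeta=u\sup_{s\in S}(Y(s)-r_Y(s,g)Y(g))$ is independent of $Y(g)$. Dudley's and Borell's inequalities give $\PP(\zeta>y)\lesssim\exp(-2cy^2/\varepsilon^{\alpha_0})$ for $y\ge0$. Write $Y(g)=u-y/u$; the density of $y$ is at most $\Psi(u)e^y$. Since $0\le r_Y\le1$ on $S$, the event forces $y\ge\tau$ and $\zeta>\min(y,u^2)$. Integration gives the first bound. For the second, take $\tau=0$ and cover $S$ by $O(N(S))$ balls of radius $1/2$ centered in $S$.
\end{proof}

\begin{lemma}\label{cluster}
Fix $\gamma>0$. Assume \eqref{C} on a set $\Gamma\subset\gamma\Z^r$ with $|\Gamma|\le u^{O(1)}$. Let $v=u+O(1/u)$ and $\nu=\#\{g\in\Gamma:Y(g)>v\}$, so that
\[
\PP(\nu\ge1)=\sum_{g\in\Gamma}\mathbb E[\nu^{-1};Y(g)>v].
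\]
Suppose that $\Gamma$ contains all lattice points within $\log u$ of $g=g_u$. Suppose also that
\[
u^2(1-r_Y(g+y,g+y'))-\rho(L_u(y-y'))\to0\quad\text{for fixed }y,y'\in\gamma\Z^r,
\]
where $L_u$ stays in a compact set of injective matrices. Then the term of $g$ equals $\Psi(v)(\gamma^rH_\gamma(L_u)+o(1))$. Moreover, $H_\gamma$ is positive and continuous.
\end{lemma}

\begin{proof}
We have $\PP(\mathcal E+W(t)>0)\le\mathbb Ee^{W(t)/2}=e^{-\rho(t)/4}$. So the count in \eqref{pick} is finite almost surely, and it can be truncated to a large ball with small error, locally uniformly in $L$. The variables $\mathcal E+W(t)$ have no atoms. Hence $H_\gamma$ is positive and continuous.

By passing to subsequences, assume $L_u\to L$. Conditionally on $Y(g)>v$, Gaussian regression on $Y(g)$ shows that the finite-dimensional distributions of $u(Y(g+y)-v)$ converge to those of $\mathcal E+W(Ly)$. By \eqref{two}, the conditional probability of an exceedance farther than $\ell\ge1$ from $g$ is at most a constant times
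\[
\sum_{y\in\gamma\Z^r,\ \|y\|>\ell}e^{-c\|y\|^{\alpha_0}}+|\Gamma|e^{-cu^2}.
\]
Let $u\to\infty$ and then $\ell\to\infty$.
\end{proof}

\begin{lemma}\label{const}
The limit in \eqref{pick} exists uniformly on compact sets of injective matrices and depends only on $V$. The function $H$ is positive and continuous, and $H(V_1\times\dots\times V_k)=H_{R,\boldsymbol\alpha}$.
\end{lemma}

\begin{proof}
Let $Y$ have covariance $e^{-\rho(s-t)/u^2}$, and let $K_u\subset V$ be a box with sides between $u$ and $u^{O(1)}$. Put $p(u)=\PP(\sup_{K_u}Y>u)/(\Psi(u)\HH_r(K_u))$. By Lemma \ref{box}, $p(u)$ is bounded uniformly in $V$. Apply Lemmas \ref{box} and \ref{cluster} to the grid $K_u\cap\gamma L\Z^r$, at the levels $u$ and $u-\gamma^{\alpha_0/4}/u$. The boundary layer of $K_u$ is negligible, so
\[
\frac{H_\gamma(L)}{\|L\|_r}\le\liminf p(u)\le\limsup p(u)\le e^{\gamma^{\alpha_0/4}}\frac{H_\gamma(L)}{\|L\|_r}+O\big(\gamma^{-r}e^{-c\gamma^{-\alpha_0/2}}\big),
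\]
uniformly for $L$ in a compact set. Letting $\gamma\to0$ proves the uniform convergence and shows that $H(V)=\lim p(u)$. Positivity and continuity follow from those of $H_\gamma$.

If $V=V_1\times\dots\times V_k$, take $K_u=\Lambda_uK$, where $K$ is a product of unit cubes of the $V_i$. By \cite[Theorem 7.1]{Pit96}, the field with covariance $e^{-\rho}$ exceeds $u$ on $K$ with probability asymptotic to $H_{R,\boldsymbol\alpha}u^{\sum_i2r_i/\alpha_i}\Psi(u)$. This says that $p(u)\to H_{R,\boldsymbol\alpha}$.
\end{proof}

\end{document}
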